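# Classification of non-commutative quadratic ODE systems with a higher symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the non-triangular homogeneous quadratic ODE systems with two non-commutative unknowns that have a polynomial symmetry of degree at least three. No restriction is placed on the degree of the symmetry or on the commutative limit. There are 18 systems with an infinite hierarchy of commuting symmetries, and one infinite series of systems with exactly one higher symmetry. This proves the conjecture of Sokolov and Wolf and shows that two higher symmetries imply infinitely many.

## 1 Introduction

This paper deals with the symmetry classification of the systems

$$
\begin{cases}
u_t=\alpha_1u^2+\alpha_2uv+\alpha_3vu+\alpha_4v^2,\\
v_t=\beta_1v^2+\beta_2vu+\beta_3uv+\beta_4u^2
\end{cases}\tag{1}
$$

on the free associative algebra $\mathfrak A=\mathbb C\langle u,v\rangle$. We identify (1) with a derivation $D$ of $\mathfrak A$. A *symmetry* is a derivation $S$ such that $[D,S]=0$. Homogeneous components of symmetries are symmetries, so we always assume that $Su$ and $Sv$ are homogeneous of the same *degree* $n$. A non-zero symmetry with $n\ge3$ is called *higher*. A system with infinitely many linearly independent symmetries is called *integrable*.

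Systems are *equivalent* if they are related by invertible linear changes of $u,v$ and by the involution $\star$ that reverses all words. A system is *triangular* if $Dx\in\mathbb Cx^2$ for some non-zero linear form $x$. A bar denotes the *commutative limit*, that is, the image in $\mathbb C[u,v]$.

Sokolov and Wolf [1] obtained a list of non-triangular systems by computer algebra, under two assumptions. The first is that $\bar D$ has a polynomial first integral and passes the Kowalevski–Lyapunov test. The second is that the symmetries of $\bar D$ lift to $\mathfrak A$, which prescribes the degree of one symmetry. They conjectured that all systems in their list are integrable, and that there are no other non-triangular integrable systems. We prove both statements. We also find all non-triangular systems that have a higher symmetry without being integrable.

Most of the answer lies in the family

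$$
\begin{cases}
u_t=-k_3u^2+(k_2+k_3)\,uv-a_1[u,v],\\
v_t=-k_1v^2+(k_1+k_2)\,vu-a_3[v,u].
\end{cases}\tag{2}
$$

We put $N=k_1+k_2+k_3$ and $a_2=N-a_1-a_3$, and label (2) by the triples $k$ and $a$. The following table contains 16 systems.

| $k$ | $a$ |
|---|---|
| $(1,1,1)$ | $(1,1,1),\ (0,1,2),\ (0,0,3)$ |
| $(1,2,1)$ | $(1,2,1),\ (0,2,2),\ (0,4,0),\ (0,0,4)$ |
| $(1,2,3)$ | $(2,4,0),\ (4,2,0),\ (6,0,0),\ (0,6,0),\ (0,0,6)$ |
| $(1,0,1)$ | $(0,1,1),\ (0,2,0),\ (0,0,2)$ |
| $(0,1,0)$ | $(0,1,0)$ |

We also need the two systems

$$u_t=-uv,\qquad v_t=v^2+[u,v],\tag{3}$$

$$u_t=v^2,\qquad v_t=[u,v],\tag{4}$$

and the series

$$u_t=u^2-(n-2)\,uv,\qquad v_t=v^2+n\,vu,\qquad n=3,4,5,\dots\tag{5}$$

**Theorem 1.** *A non-triangular system (1) has a higher symmetry if and only if it is equivalent to a system from the table, to (3), to (4), or to a member of the series (5). All these systems are non-triangular and pairwise non-equivalent.*

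Put $H=u^{k_1}(v-u)^{k_2}v^{k_3}$ for the rows of the table, $H=uv$ for (3), and $H=v^2$ for (4). By a *hierarchy* we mean a sequence $S_0=D,S_1,S_2,\dots$ of pairwise commuting homogeneous derivations such that $\bar S_r$ is a non-zero multiple of $H^r\bar D$.

**Theorem 2.** *The 16 systems from the table and the systems (3), (4) have hierarchies.*

**Theorem 3.** *Up to a constant factor, system (5) has exactly one higher symmetry, namely*

$$u_\tau=u^2(u+v)^{n-2},\qquad v_\tau=(vu-uv-u^2)(u+v)^{n-2}.$$

**Corollary.** *The conjecture of [1] is true. A non-triangular system (1) with two linearly independent higher symmetries is integrable.*

Section 2 contains normal forms. In Section 3 we recall earlier work, compare the lists, and prove the necessity part of Theorem 1. Theorems 2 and 3, which give sufficiency, are proved in Sections 4 and 5. No proof relies on computer algebra.

## 2 The commutative limit and normal forms

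The invariant lines of the vector field $\bar D$ are the roots of the cubic form

$$\Phi=v\,\bar Du-u\,\bar Dv .$$

Write $c=[u,v]$, $\{f,g\}=fg+gf$ and $\operatorname{ad}f=[f,\cdot\,]$. Two systems with the same commutative limit differ by multiples of $c$ in the right-hand sides. Equivalently, they differ by $\operatorname{ad}x$ for a linear form $x$.

**Case of three roots.** Suppose that $\Phi$ has three distinct roots. We move them to the lines $x_i=0$, where

$$x_1=u,\qquad x_2=v-u,\qquad x_3=-v .$$

The quadratic systems preserving these three lines are exactly the systems (2). Taking indices modulo 3, we have $x_1+x_2+x_3=0$ and $[x_i,x_{i+1}]=c$, and (2) becomes

$$Dx_i=x_i\theta_i-a_ic,\qquad \theta_i=k_{i-1}x_{i+1}-k_{i+1}x_{i-1}.\tag{6}$$

Here $\Phi=\pm Nx_1x_2x_3$, so $N\neq0$.

**Lemma 1.** *Let $N\ne0$.*

*(a) Two systems (6) are equivalent if and only if their parameters are related by a simultaneous permutation of $k$ and $a$, a common scaling of $k$ and $a$, and possibly the map $a_i\mapsto N-k_i-a_i$.*

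*(b) System (6) is triangular if and only if $k_i=N$ and $a_i=0$ for some $i$.*

*(c) Adding $\operatorname{ad}x_j$ to $D$ increases $a_{j-1}$ by one and decreases $a_{j+1}$ by one.*

**Proof.** A linear map that preserves the three lines permutes the $x_i$ up to a common factor. A cyclic permutation permutes the parameters, and so does a transposition combined with $x_i\to-x_i$. The involution $\star$ acts as stated because $[x_i,\theta_i]=(N-k_i)c$. This proves (a).

If $Dx\in\mathbb Cx^2$, then $x$ is proportional to some $x_i$. The condition then means that $\theta_i\in\mathbb Cx_i$ and $a_i=0$, which gives (b). Part (c) follows from $[x_j,x_{j\pm1}]=\pm c$. $\square$

**Local form at an invariant line.** Suppose that $\bar D$ does not vanish identically on some invariant line. Choose coordinates in which the line is $v=0$ and

$$Du=u^2+\alpha_2uv+\alpha_3vu+\alpha_4v^2,\qquad Dv=\lambda uv+\mu vu+\beta_1v^2 .\tag{7}$$

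Put $\sigma=\lambda+\mu$. Since $\Phi=(1-\sigma)u^2v+O(v^2)$, the line is a simple root if $\sigma\ne1$.

The shift $u\to u+\varepsilon v$ preserves $\lambda$ and $\mu$. It adds $\varepsilon(\lambda-1)$ to $\alpha_2$ and $\varepsilon(\mu-1)$ to $\alpha_3$. The involution $\star$ interchanges $\lambda$ with $\mu$ and $\alpha_2$ with $\alpha_3$.

For system (6) with $k_i\neq0$, the coordinates $(-k_ix_{i+1},\,x_i)$ give the form (7) with

$$\sigma=1-\frac N{k_i},\qquad \lambda=-\frac{a_i}{k_i},\qquad \mu=1-\frac{N-a_i}{k_i},\qquad \alpha_3=-a_{i+1}.\tag{8}$$

## 3 Non-commutative systems with a higher symmetry

### 3.1 Known results

The study of systems (1) was begun by Mikhailov and Sokolov [2]. They listed the non-triangular systems with a cubic symmetry and found five more with a quartic one. The completeness of the quartic list was checked by computer in [1]. The description of all integrable non-triangular two-component systems is posed as an open problem in [3].

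The list of [1] is contained in Theorems 3–7 of that paper, with $\alpha=-a_1$ and $\beta=-a_3$. It corresponds to ours as follows.

- Theorems 3, 4 and 5 of [1] give the first three rows of the table. The five entries of Theorem 3 form three equivalence classes, as noted in [4].
- Cases 1–3 of Theorem 6 give the fourth row. Case 4 is (3) after the change $(u,v)\to(-u,-v)$.
- Case 1 of Theorem 7 gives the last row in the variables $u+v$ and $v$. Case 2 is (4) after interchanging and rescaling the variables.

Two systems from [2] are absent from that list, and it was suggested in [1] that each has only one higher symmetry. They are (5) with $n=4$, and (5) with $n=3$ written in the variables $2u$ and $u+v$. Theorem 3 confirms this suggestion. Example 2 of [1], which has a symmetry of degree five, is triangular: $x=\sqrt7v-2u$ satisfies $x_t=2\sqrt7x^2$.

Hierarchies are known for individual systems, in particular for reductions of $M_t=[M^2,C]$ such as the Volterra chain [2]. The family $k=(1,1,1)$ is the principal part of the matrix Painlevé-4 systems. It was studied by the Painlevé test in [4] and through a symmetry of degree five in [5]. In Section 4 we use autonomous versions of the matrix Painlevé-1 and Painlevé-2 equations [5, 6, 7]. The argument of Section 3.2 adapts the symbolic method used for evolution PDEs in [8, 9, 10].

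### 3.2 Conditions on an invariant line

Let $\mathfrak A_j$ be the span of the words containing $v$ exactly $j$ times. We identify it with $\mathbb C[z_0,\dots,z_j]$ by

$$u^{i_0}vu^{i_1}v\cdots vu^{i_j}\longmapsto z_0^{i_0}z_1^{i_1}\cdots z_j^{i_j}.$$

For $j\ge1$, an element lies in $v\mathfrak A$ exactly when it does not depend on $z_0$. Define

$$\mathcal E(w_0,\dots,w_j)=\sum_{i=0}^j\Big(z_i^2\frac{\partial}{\partial z_i}+w_iz_i\Big).$$

**Lemma 2.** *Let $f\in\mathfrak A_j$ and $\mathcal E=\mathcal E(w_0,\dots,w_j)$.*

*(a) If $\mathcal Ef=0$ and $f\ne0$, then $\deg_{z_i}f=-w_i$ for all $i$.*

*(b) If $w_0\notin\mathbb Z_{\le0}$ and $\mathcal Ef$ does not depend on $z_0$, then $f=0$.*

*(c) If $w_0=0$ and $\deg_{z_0}\mathcal Ef\le1$, then neither $f$ nor $\mathcal Ef$ depends on $z_0$.*

*(d) If $f\neq0$ and $fv+\varepsilon vf=0$, then $\varepsilon=-1$ and $f\in\mathbb Cv^j$.*

**Proof.** Let $f$ have degree $d$ in $z_i$. The coefficient of $z_i^{d+1}$ in $\mathcal Ef$ equals $d+w_i$ times the leading coefficient of $f$. This gives (a)–(c).

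The equation in (d) reads $f(z_0,\dots,z_j)=-\varepsilon f(z_1,\dots,z_{j+1})$. It shows successively that $f$ is independent of $z_0,z_1,\dots,z_j$. $\square$

**Proposition 1.** *Let a non-triangular system (7) have a higher symmetry $S$ of degree $n$. Then one of the following holds.*

*(i) $\sigma=n$, and $u^n$ occurs in $Sv$.*

*(ii) $\sigma\in\mathbb Z_{\le0}$ and $\lambda,\mu\in\mathbb Z_{\le1}$. Moreover, $\alpha_2=0$ if $\lambda=1$, and $\alpha_3=0$ if $\mu=1$.*

**Proof.** If $\lambda\ne1$, we first make $\alpha_2=0$ by a shift of $u$.

Write $D=D_0+D_1+D_2$, where $D_i$ raises the degree in $v$ by $i$. On $\mathfrak A_j$ with $j\ge1$ we have $D_0=\mathcal E(\lambda,\sigma,\dots,\sigma,\mu)$. Let $Su=\sum P_j$ and $Sv=\sum Q_j$ with $P_j,Q_j\in\mathfrak A_j$. The condition $[D,S]=0$ gives

$$
\begin{aligned}
D_0P_j-uP_j-P_ju={}&\alpha_2(P_{j-1}v+uQ_j)+\alpha_3(vP_{j-1}+Q_ju)\\
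&+\alpha_4\{v,Q_{j-1}\}-D_1P_{j-1}-D_2P_{j-2},
\end{aligned}\tag{9}
$$

$$
\begin{aligned}
D_0Q_j-\lambda uQ_j-\mu Q_ju={}&\lambda P_{j-1}v+\mu vP_{j-1}\\
&+\beta_1\{v,Q_{j-1}\}-D_1Q_{j-1}-D_2Q_{j-2}.
\end{aligned}\tag{10}
$$

For $j\ge1$ the left-hand sides are $\mathcal E(\lambda-1,\sigma,\dots,\sigma,\mu-1)P_j$ and $\mathcal E(0,\sigma,\dots,\sigma,0)Q_j$, with $j-1$ entries $\sigma$ in each.

Equation (10) with $j=0$ gives $(n-\sigma)Q_0=0$. If $Q_0\ne0$, we obtain (i).

Assume that $Q_0=0$. Then (9) with $j=0$ gives $(n-2)P_0=0$, so $P_0=0$. Next, (10) with $j=1$ gives $\mathcal E(0,0)Q_1=0$. Since $Q_1$ has degree $n-1>0$ in $z_0,z_1$, Lemma 2(a) gives $Q_1=0$.

Let $l\ge1$ be the least index for which $(P,Q)=(P_l,Q_{l+1})$ is non-zero. Then

$$\mathcal E(\lambda-1,\sigma,\dots,\sigma,\mu-1)P=0,\qquad \mathcal E(0,\sigma,\dots,\sigma,0)Q=\lambda Pv+\mu vP,\tag{11}$$

$$\mathcal E(\lambda-1,\sigma,\dots,\sigma,\mu-1)P_{l+1}=\alpha_2(Pv+uQ)+\alpha_3(vP+Qu)-D_1P.\tag{12}$$

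*Step 1: $\sigma\in\mathbb Z_{\le0}$.* If $P=0$, apply Lemma 2(a) to $Q$. If $P\neq0$ and $l\ge2$, apply it to $P$. If $P\ne0$ and $l=1$, then $P$ has degrees $1-\lambda$ and $1-\mu$ in $z_0$ and $z_1$, and total degree $n-1$. Thus $\sigma$ is an integer and $\sigma\le3-n\le0$.

*Step 2: $\lambda\in\mathbb Z_{\le1}$.* Suppose not. Then $\alpha_2=0$ by our normalization. By (11) and Lemma 2(a), $P=0$ and $Q$ is a non-zero element of $v\mathfrak A$.

The right-hand side of (12) is now $\alpha_3Qu\in v\mathfrak A$. Lemma 2(b) gives $P_{l+1}=0$, and hence $\alpha_3=0$. The right-hand side of (9) with $j=l+2$ then reduces to $\alpha_4\{v,Q\}\in v\mathfrak A$. Lemma 2(b) shows that it vanishes, and Lemma 2(d) gives $\alpha_4=0$. Thus $Du=u^2$ and the system is triangular, a contradiction.

*Step 3: $\alpha_2=0$ if $\lambda=1$.* Suppose that $\lambda=1$ and $\alpha_2\ne0$. By (11) and Lemma 2(a),(c), both $P$ and $Q$ lie in $v\mathfrak A$. Since $D_1v=\beta_1v^2$, every term on the right of (12) lies in $v\mathfrak A$ except $\alpha_2uQ$, which is linear in $z_0$. Lemma 2(c) forces $Q=0$.

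Hence $P\ne0$ and $Pv+\mu vP=0$. Lemma 2(d) gives $\mu=-1$ and $P\in\mathbb Cv^l$. This contradicts $\deg_{z_l}P=1-\mu=2$.

The statements about $\mu$ follow by applying $\star$. $\square$

In both alternatives $\sigma\ne1$. Therefore, if a non-triangular system has a higher symmetry, then $\bar D$ vanishes on every invariant line that is not a simple root of $\Phi$. In particular $\Phi\ne0$. Otherwise $\bar D=0$, so that $D=\operatorname{ad}x$ is triangular.

### 3.3 The case of three roots

Let a non-triangular system (6) have a symmetry of degree $n\ge3$. By (8) and Proposition 1, for each $i$ with $k_i\neq0$ either $k_i/N=-1/(n-1)$, or $N/k_i$ is a positive integer. In the second case one of the following holds:

- **(A)** $a_i/k_i$ is an integer between $0$ and $N/k_i-1$;
- **(B)** possibly after applying $\star$, we have $a_i=N$ and the other two $a_j$ vanish.

Indeed, (A) says that $\lambda,\mu\le0$, and (B) says that $\mu=1$ and $\alpha_3=0$, up to $\star$.

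The three numbers $k_i/N$ add up to one. Suppose first that one of them is $-1/(n-1)$. The other two have sum greater than one, so they are $1$ and $1/(n-1)$. We may thus take $k=(1,n-1,-1)$, so that $N=n-1$.

For $i=2$, alternative (A) gives $a_2=0$, and the system is triangular by Lemma 1(b). Alternative (B) gives $a=(0,n-1,0)$. After $v\to-v$ this is system (5).

Suppose now that each $k_i/N$ is zero or the reciprocal of a positive integer. Up to permutation and scaling, $k$ is then one of the five triples in the table. If (B) holds for some $i$, the system is equivalent to one in the table. Otherwise (A) holds whenever $k_i\ne0$, and we use Lemma 1(a).

- For $k=(1,1,1)$ all $a_i$ lie in $\{0,1,2\}$. So $a$ is $(1,1,1)$ or a permutation of $(0,1,2)$.
- For $k=(1,2,1)$ we have $a_2\in\{0,2\}$, and $\star$ interchanges these values. Taking $a_2=2$ gives $(1,2,1)$, $(0,2,2)$ and the equivalent triple $(2,2,0)$.
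- For $k=(1,2,3)$ we have $a_3\in\{0,3\}$, and by $\star$ we may take $a_3=0$. Then $a_2\in\{0,2,4\}$ and $a_1\le5$, which leaves $(4,2,0)$ and $(2,4,0)$.
- For $k=(1,0,1)$ we have $a_1,a_3\in\{0,1\}$. Up to equivalence, $a$ is $(0,2,0)$ or $(0,1,1)$.
- For $k=(0,1,0)$ we have $a_2=0$, and the system is triangular.

Conversely, Lemma 1(a),(b) shows that the systems from the table and the systems (5) are non-triangular and pairwise non-equivalent.

### 3.4 The case of a multiple root

Let a non-triangular system with a higher symmetry $S$ of degree $n$ have a multiple root $v=0$. Since $\bar D$ vanishes on this line, neither $Du$ nor $Dv$ contains $u^2$. Since the root is multiple, $Dv=bv^2+\beta[u,v]$. Non-triangularity gives $\beta\ne0$, and after scaling $u$ we obtain

$$Du=\lambda vu+\mu uv+\gamma v^2,\qquad Dv=bv^2+[u,v].\tag{13}$$

With $\sigma=\lambda+\mu$ we have $\Phi=v^2\big((\sigma-b)u+\gamma v\big)\neq0$. The shift $u\to u+\varepsilon v$ replaces $(\lambda,\mu,\gamma)$ by $(\lambda-\varepsilon,\ \mu+\varepsilon,\ \gamma+\varepsilon(b-\sigma))$. Using this shift and a scaling of $v$, we arrive at four cases:

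1. $b=\lambda=\mu=0$ and $\gamma=1$;
2. $b=\sigma=1$ and $\gamma\ne0$;
3. $b=\gamma=0$ and $\sigma=1$;
4. $b=1$, $\gamma=0$ and $\sigma\ne1$.

Case 1 is system (4).

In Case 4 put $q=-\sigma$. After interchanging $u$ and $v$, the system has the form (7) with the same $\lambda,\mu$ and with $\alpha_2,\alpha_3\neq0$. By Proposition 1, either $q=-n$ and $\bar S\neq0$, or $\lambda,\mu\in\mathbb Z_{\le0}$. In the latter situation $q=0$ gives a triangular system, and $q=1$ gives a system equivalent to (3).

It remains to exclude Cases 2 and 3 and the following two subcases:

- **4a.** $\lambda,\mu\in\mathbb Z_{\le0}$ and $q\ge2$;
- **4b.** $q=-n$ and $\bar S\ne0$.

**Lemma 3.** *In Cases 2, 3 and 4a, a symmetry with zero commutative limit is zero.*

**Proof.** The elements $u^iv^lcw$, where $w$ is a word, form a basis of the commutator ideal. To see this, look at the first occurrence of $vu$ in each word.

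Let $I_j$ be the span of the basis elements in which $w$ has length at least $j$. It is a $D$-invariant ideal. The generators $u,v$ act on $I_j/I_{j+1}$ by zero from the right and by commuting operators from the left. From (13),

$$Dc\equiv\big(u+(b+\lambda)v\big)c \pmod{I_1}.$$

Suppose that $S\ne0$ and $\bar S=0$. Take the largest $j$ with $Su,Sv\in I_j$, and write

$$Su\equiv\sum_w\xi_w\,cw,\qquad Sv\equiv\sum_w\eta_w\,cw\pmod{I_{j+1}}.$$

Here $w$ runs over the words of length $j$, and $\xi_w,\eta_w\in\mathbb C[u,v]$ are homogeneous. Choose a non-zero pair $(\xi,\eta)=(\xi_w,\eta_w)$. The condition $[D,S]=0$ gives

$$\bar D\xi+(u+bv)\xi=(\mu u+\gamma v)\eta,\qquad \bar D\eta+\lambda v\eta=-v\xi .$$

Thus $\eta\ne0$, and $J=u\eta-v\xi$ satisfies

$$\bar DJ=0,\qquad \bar D\eta+(u+\lambda v)\eta=J.\tag{14}$$

Since $\bar D$ does not raise the degree in $u$, we have $\deg_uJ=\deg_u\eta+1\ge1$.

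In Cases 2 and 3 there is no such first integral. Indeed, if $u^iv^l$ is the term of $J$ of highest degree in $u$, then $\bar DJ=0$ gives $i+l=0$ in Case 2 and $i=0$ in Case 3.

In Case 4a, $J$ is a multiple of $(uv^q)^m$ with $m\ge1$. Let $u^iv^l$ be the term of $\eta$ of lowest degree in $u$. Then $i\le m-1$ and $i+l=m(q+1)-1$. The part of (14) of degree $i$ in $u$ gives

$$-\lambda=l-qi=(m-i)(q+1)-1\ge q .$$

The involution $\star$ followed by $u\to-u$ interchanges $\lambda$ and $\mu$, so $-\mu\ge q$ as well. This contradicts $-\lambda-\mu=q>0$. $\square$

**Lemma 4.** *In Cases 2, 3, 4a and 4b there is no symmetry of degree $n\ge3$ with $\bar S\ne0$.*

**Proof.** In Case 2 the commutative equation $[\bar D,\bar S]=0$ is enough. It gives $\bar D(\bar Sv)=2v\,\bar Sv$. The term of highest degree in $u$ shows that $\bar Sv=0$, because $n\neq2$. Then $\bar D(\bar Su)=v\,\bar Su$, and $\bar Su=0$ in the same way.

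In the other cases $\gamma=0$. We evaluate $D$ and $S$ on the matrices

$$u=\begin{pmatrix}u_0&y\\0&u_1\end{pmatrix},\qquad v=\begin{pmatrix}v_0&z\\0&v_1\end{pmatrix},$$

and put

$$X=\frac z{v_0-v_1},\qquad Y=y-(u_0-u_1)X,\qquad R=\mathbb C[u_0,u_1,v_0,v_1,(v_0-v_1)^{-1}].$$

On each pair $(u_i,v_i)$ the derivations act through their commutative limits.

Conjugation by a unipotent upper triangular matrix shifts $X$ and fixes $Y,u_i,v_i$. It commutes with $S$, and $SX,SY$ are linear in $X,Y$. Hence

$$SX=gY,\qquad SY=\chi Y,\qquad g,\chi\in R,$$

and $\chi$ is homogeneous of degree $n-1$. For $D$ itself, (13) gives

$$DX=-Y,\qquad DY=\kappa Y,\qquad \kappa=u_0-u_1+\lambda v_0+\mu v_1 .$$

The condition $[D,S]=0$ now yields

$$D\chi=S\kappa,\qquad \chi=-Dg-\kappa g.\tag{15}$$

Grade $R$ by the degree in $u_0,u_1$, which we call the $u$-degree. The derivation $D$ preserves this grading. So the second equation in (15) implies the following property.

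$(\ast)$ *If $\chi\neq0$, its component of highest $u$-degree is divisible by $u_0-u_1$.*

*Case 3.* Here $\bar Du=uv$ and $\bar Dv=0$. Comparing monomials in $[\bar D,\bar S]=0$ gives $\bar S=uv^{n-1}\partial_u$ up to a factor. The kernel of $D$ in $R$ consists of functions of $v_0,v_1$. Therefore (15) gives

$$\chi=u_0v_0^{n-2}-u_1v_1^{n-2}+f(v_0,v_1).$$

This contradicts $(\ast)$, since $n\geq3$.

*Case 4.* In the coordinates $K=uv^q$ and $T=-1/v$ we have $\bar D=\partial_T$. Thus $\bar ST$ and $\bar SK$ are homogeneous rational functions of $K$. Since $|q+1|\ge2$, comparing degrees shows that only one of them can be non-zero. Up to a factor, and with an integer $m$, either

$$\bar S=K^m\bar D,\quad n-2=m(q+1),\qquad\text{or}\qquad \bar S=K^mu\partial_u,\quad n-1=m(q+1).\tag{16}$$

On $R$ we have $D=\partial_{T_0}+\partial_{T_1}$ in the coordinates $K_i,T_i$. Put $\Delta=T_0-T_1$. A first integral in $R$ of $u$-degree $j$ and total degree $n-1$ has the form

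$$\Delta^{\,j(q+1)-n+1}\,\varphi(K_0,K_1),\tag{17}$$

where $\varphi$ is a binary form of degree $j$. Since $q\ne0$, a non-zero function (17) is not divisible by $u_0-u_1$.

In Case 4b only the second option in (16) is possible, with $m=-1$. Then $\bar S=v^n\partial_u$, and $D\chi=v_0^n-v_1^n$ is non-zero of $u$-degree zero. By $(\ast)$, the top component of $\chi$ has positive $u$-degree. It is therefore of the form (17), which contradicts $(\ast)$.

In Case 4a we have $m\ge1$, and $S\kappa$ has top $u$-degree $m+1$. Components of $\chi$ of greater $u$-degree would be of the form (17). Hence by $(\ast)$ the top component of $\chi$ has $u$-degree $m+1$. For the two options in (16) it equals, respectively,

$$K_0^mu_0-K_1^mu_1+\Delta^q\varphi(K_0,K_1),$$

$$\frac{K_0^mu_0T_0-K_1^mu_1T_1}{q+1}+\Delta^{q+1}\varphi(K_0,K_1).$$

By $(\ast)$ it vanishes at $u_0=u_1=1$. So $v_0^{qm}-v_1^{qm}$ in the first option, or $v_0^{qm-1}-v_1^{qm-1}$ in the second, has a zero of order at least $q\ge2$ at $v_0=v_1$. Both polynomials have a simple zero there, a contradiction. $\square$

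Only (3) and (4) remain. Their forms $\Phi$ are $-2uv^2$ and $v^3$, so they are equivalent neither to each other nor to a system with three roots. Checking the linear factors of $\Phi$ shows that they are non-triangular. This proves Theorem 1 apart from sufficiency.

## 4 Hierarchies of symmetries

We construct hierarchies for a few simple systems and carry them over to the rest of the list. The point is to keep all symmetries polynomial.

### 4.1 Three transformations

**Lemma 5.** *Let $x,y$ be free generators. Consider derivations of $\mathbb C\langle x,xy\rangle$ whose values on $x$ and $xy$ have no constant term. Each of them extends uniquely to $\mathbb C\langle x,y\rangle$, and the extension preserves commutators.*

**Proof.** The values on $x$ and $xy$ have the form $xf$ and $xg$. Set $Sx=xf$ and $Sy=g-fy$. A derivation that annihilates $x$ and $xy$ is zero. This gives uniqueness, and hence the statement about commutators. $\square$

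The same uniqueness argument applies in the commutative limit, so extension preserves the relation $\bar S_r=\mathrm{const}\cdot H^r\bar D$.

**Lemma 6.** *Let $0<k_1\le N$. If the system (6) with $a=(0,a_2,a_3)$ has a hierarchy, then so do the systems with the same $k$ and with $a=(0,a_3,a_2)$ or $a=(N,0,0)$. The same holds after a cyclic permutation of the indices.*

The first of these two maps is the Laurent involution $\tau$ of [1]. The lemma shows in particular that it takes polynomial symmetries to polynomial symmetries.

**Proof.** We have $Dx_1=x_1\theta_1$ and $Dx_2\equiv x_2\omega\pmod{x_1\mathfrak A}$, where $\omega=\theta_2+a_2x_1$.

We first show that $Sx_1\in x_1\mathfrak A$ for every symmetry $S$ of degree $n\ge2$. Write $Sx_1=x_1f+x_2g$. The words beginning with $x_2$ in $[D,S]x_1=0$ give

$$Dg+\omega g-g\theta_1=0 .$$

Pass to the coordinates $(u,v)=(-k_1x_2,\,x_1)$ of (8). In them $\lambda=0$ and $\mu=\sigma\le0$, while $\omega\equiv u$ and $\theta_1\equiv\sigma u$ modulo $v$.

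Suppose that $g\ne0$, and let $g_j$ be its component of lowest degree in $v$. If $j\ge1$, then $\mathcal E(1,\sigma,\dots,\sigma,0)g_j=0$, which is impossible by Lemma 2(a). If $j=0$, then $(n-\sigma)g_0=0$, which is also impossible. Hence $g=0$.

Define $\theta_S$ and $\omega_S$ by $Sx_1=x_1\theta_S$ and $Sx_2\equiv x_2\omega_S\pmod{x_1\mathfrak A}$. For two symmetries $S,S'$, the equation $[S,S']=0$ gives

$$S\theta_{S'}-S'\theta_S+[\theta_S,\theta_{S'}]=0,\qquad S\omega_{S'}-S'\omega_S+[\omega_S,\omega_{S'}]=0 .$$

So each of the maps $S\mapsto S+\operatorname{ad}\theta_S$ and $S\mapsto S+\operatorname{ad}\omega_S$ takes commuting symmetries to commuting derivations. Neither map changes the commutative limit.

By Lemma 1(c), the systems $D+\operatorname{ad}\theta_1$ and $D+\operatorname{ad}\omega$ have the parameters

$$(N-k_1,\ a_2-k_2,\ a_3-k_3)\qquad\text{and}\qquad(-k_1,\ N-k_2,\ N-k_3).$$

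The involution $\star$ turns these into $(0,a_3,a_2)$ and $(N,0,0)$. $\square$

**Lemma 7.** *Let $k$ be $(1,1,1)$ or $(1,2,1)$, and let $S_r$ be a hierarchy of (6). Let $h,g\in\mathfrak A$ be homogeneous of degrees $N$ and $N+1$, with $\bar h$ a non-zero multiple of $H$. If*

$$S_rh=[x_2,h^{r+1}]+[h^r,g]\qquad\text{for all } r,\tag{18}$$

*then $D-\operatorname{ad}x_2$ has a hierarchy.*

**Proof.** By (18), $S_rh=[B_r,h]$, where

$$B_r=\sum_{i+j=r}h^ix_2h^j-\sum_{i+j=r-1}h^igh^j,\qquad B_0=x_2 .$$

The derivations $S_r-\operatorname{ad}B_r$ annihilate $h$. The commutator of those with indices $r$ and $l$ equals $\operatorname{ad}\Omega$, where $\Omega$ is homogeneous of degree $d=N(r+l)+2$. Thus $[\Omega,h]=0$.

Commuting homogeneous elements of equal degree in a free algebra are proportional. So if $\Omega\ne0$, then $\Omega^N$ is a non-zero multiple of $h^d$. In the commutative limit, the exponent of $x_1$ shows that $N$ divides $d$. This is false for $N=3,4$. Hence $\Omega=0$. $\square$

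We also use the standard non-commutative Hamiltonian formalism [2, 11]. For $F\in\mathbb C\langle\xi,\eta\rangle$ define $F_\xi,F_\eta$ by $d\operatorname{tr}F=\operatorname{tr}(F_\xi\,d\xi+F_\eta\,d\eta)$. The *Hamiltonian flow* of $\operatorname{tr}F$ is the derivation $\xi\mapsto F_\eta$, $\eta\mapsto-F_\xi$.

On matrices of any size this is an ordinary Hamiltonian vector field, and a non-zero element of a free algebra does not vanish on matrices of all sizes. Therefore two Hamiltonian flows commute if one of them preserves the Hamiltonian of the other.

### 4.2 The case $k=(1,1,1)$

For $a=(1,1,1)$, system (6) is the periodic Volterra chain $Dx_i=x_ix_{i+1}-x_{i-1}x_i$. Put $h=x_1x_2x_3$ and

$$W_1=h^rx_1x_2,\qquad W_2=x_2x_3h^r,\qquad W_3=x_3h^rx_1 .$$

With $(\xi,\eta)=(x_2,x_1)$, the Hamiltonian flow of $\operatorname{tr}h^{r+1}/(r+1)$ is

$$S_rx_i=W_i-W_{i-1},$$

and $S_0=D$. The Leibniz rule gives (18) with $g=x_1x_2^2x_3$. So $S_r$ preserves every $\operatorname{tr}h^l$, and the $S_r$ form a hierarchy.

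Lemma 7 gives a hierarchy for $a=(0,1,2)$. Lemma 6 then gives one for $(3,0,0)$, which is equivalent to $(0,0,3)$.

### 4.3 The case $k=(1,2,1)$

Take $a=(2,0,2)$, which is the image of $(1,2,1)$ under $\star$. Then $\theta_2=x_3-x_1$, and (6) gives

$$Dx_2=x_2\theta_2,\qquad D\theta_2=2x_2^2-\theta_2^2 .$$

Hence $w=x_2$ and $p=x_2\theta_2$ satisfy $Dw=p$ and $Dp=2w^3$.

In $\mathbb C\langle w,p\rangle$ put $f_\pm=p\pm w^2$ and $h=f_+f_-$. In $\mathfrak A$ this element is $h=-4x_2x_1x_2x_3$. With $(\xi,\eta)=(w,p)$, the Hamiltonian flow of $\operatorname{tr}h^{r+1}/(2r+2)$ is

$$S_rw=\tfrac12(f_-h^r+h^rf_+),\qquad S_rp=\tfrac12\{w,\ h^rf_+-f_-h^r\},$$

and $S_0=D$. It follows that

$$S_rf_+=\{w,h^rf_+\},\qquad S_rf_-=-\{w,f_-h^r\}.$$

This gives (18) with $g=f_+wf_-$. So the $S_r$ commute, and by Lemma 5 they extend to a hierarchy on $\mathfrak A$.

Lemma 7 gives a hierarchy for $(1,0,3)$, which is equivalent to $(0,2,2)$. Lemma 6 leads from $(2,0,2)$ to $(0,4,0)$, and from there to $(0,0,4)$.

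### 4.4 The case $k=(1,2,3)$

For $a=(4,2,0)$, system (6) reads

$$Dx_3=-x_3(3x_2+2x_3),\qquad Dx_2=3x_2^2+2\{x_2,x_3\}.$$

The elements $U=-x_3x_2$ and $p=2Ux_3$ satisfy $DU=p$ and $Dp=6U^2$. We use the Lax matrix of the stationary KdV equation at zero spectral parameter:

$$L=\begin{pmatrix}-p&2U\\-2U^2&p\end{pmatrix},\qquad G=L^{2r+1}.$$

With $(\xi,\eta)=(U,p)$, the Hamiltonian flow of $\operatorname{tr}L^{2r+2}/(4r+4)$ is

$$S_rU=\tfrac12(G_{22}-G_{11}),\qquad S_rp=\{U,G_{12}\}-G_{21},$$

and $S_0=D$. We claim that

$$S_rL=\left[\begin{pmatrix}0&1\\U&0\end{pmatrix},G\right]+\frac12\left[\begin{pmatrix}0&0\\G_{12}&0\end{pmatrix},L\right].\tag{19}$$

The entries $(1,1)$, $(1,2)$ and $(2,2)$ of (19) are the formulas for $S_r$. The entry $(2,1)$ reduces to

$$\tfrac12\{p,G_{12}\}=UG_{22}-G_{11}U,$$

which is the entry $(1,2)$ of $[G,L]=0$.

Since $G$ commutes with $L$, equation (19) shows that $S_r$ preserves every $\operatorname{tr}L^l$. Thus the $S_r$ commute. In the commutative limit $L^2$ is the scalar $p^2-4U^3=-4x_1x_2^2x_3^3$, so $\bar S_r$ is a non-zero multiple of $H^r\bar D$.

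Apply Lemma 5 twice, along the inclusions

$$\mathbb C\langle U,Ux_3\rangle\subset\mathbb C\langle U,x_3\rangle=\mathbb C\langle x_3,x_3x_2\rangle\subset\mathfrak A .$$

No constant terms occur, by homogeneity. We obtain a hierarchy for $(4,2,0)$.

Lemma 6 leads from $(4,2,0)$ to $(2,4,0)$ and $(0,0,6)$. From $(0,0,6)$ it leads to $(0,6,0)$ and $(6,0,0)$.

### 4.5 The cases $k=(1,0,1)$ and $k=(0,1,0)$

For $k=(1,0,1)$ and $a=(0,1,1)$, the element $h=uv$ satisfies $Dh=0$ and $Du=h-u^2$. The Riccati flows

$$S_rh=0,\qquad S_ru=h^{r+1}-uh^ru$$

commute, because

$$S_lS_ru=-\{u,h^{r+l+1}\}+uh^luh^ru+uh^ruh^lu$$

is symmetric in $r$ and $l$. By Lemma 5 they extend to a hierarchy. Lemma 6 with the index 1 gives $(2,0,0)$. Applied to this triple with the index 3, it gives $(0,2,0)$ and $(0,0,2)$.

For $k=(0,1,0)$ we start from the triangular system with $a=(1,0,0)$, that is, $Dx_2=0$ and $Dx_3=x_3x_1$. Put

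$$S_rx_2=0,\qquad S_rx_3=x_3x_2^rx_1 .$$

These flows commute, since

$$[S_l,S_r]x_3=x_3\big(x_2^l(x_1+x_3)x_2^r-x_2^r(x_1+x_3)x_2^l\big)x_1=0 .$$

Lemma 6 with the index 2 gives a hierarchy for $a=(0,1,0)$.

### 4.6 The systems (3) and (4)

Put $y=-uv$ for (3) and $y=v^2$ for (4). In both cases $Du=y$ and $Dy=[u,y]$. On $\mathbb C\langle u,y\rangle$ define

$$S_ru=y^{r+1},\qquad S_ry=[u,y^{r+1}]=[C_r,y],\qquad C_r=\sum_{i+j=r}y^iuy^j .$$

If $y^iuy^j$ is encoded as $z_0^iz_1^j$, then $S_lS_ru$ becomes

$$-\frac{(z_0^{l+1}-z_1^{l+1})(z_0^{r+1}-z_1^{r+1})}{z_0-z_1}.$$

This is symmetric in $l$ and $r$, so $[S_l,S_r]u=0$.

Both $S_0S_ry$ and $S_rS_0y$ equal $[u,[u,y^{r+1}]]$, so $[S_0,S_r]=0$. Thus $[S_l,S_r]$ commutes with $S_0$ and annihilates $u$. It therefore annihilates $y=S_0u$ as well.

For (3), Lemma 5 gives a hierarchy. For (4), extend $S_r$ by $S_rv=[C_r,v]$. The commutators of these extensions annihilate $u$ and $v^2$, and hence $v$, by Lemma 2(d). Their commutative limits are $v^{2r}\bar D$.

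Theorem 2 is proved. $\square$

## 5 Systems with exactly one higher symmetry

**Proof of Theorem 3.** Put $m=n-1$ and

$$s=u+v,\qquad \theta=mu-(m-1)s,\qquad f=us^{m-1}.$$

System (5) and the flow $S$ from the theorem take the form

$$Du=u\theta,\qquad Ds=s^2-m[u,s],\qquad Su=uf,\qquad Ss=[s,f].$$

Since $Ds^{m-1}=(m-1)s^m-m[u,s^{m-1}]$, we have $Df=mfu$. Therefore both $D(Su)$ and $S(Du)$ equal $u\theta f+m\,ufu$. Moreover, by the Jacobi identity,

$$[D,S]s=m\big([s,[f,u]]+[u,[s,f]]-[[u,s],f]\big)=0 .$$

Thus $S$ is a symmetry of degree $n$.

System (5) is non-triangular and has the form (7) with $\sigma=n>0$. So every higher symmetry satisfies alternative (i) of Proposition 1: it has degree $n$, and $u^n$ occurs in its second component. Subtracting a multiple of $S$ removes this term, and the difference must then be zero. $\square$

This also completes the proof of Theorem 1. The Corollary follows from Theorems 1–3 and the comparison of lists in Section 3.1.

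## 6 Conclusion

For non-triangular systems (1), integrability of the commutative limit, which was assumed in [1], is a consequence of the existence of two higher symmetries. One symmetry is not enough, whatever its degree. In this respect the series (5) resembles the Bakirov system [8] among evolution PDEs.

The classification also restricts inhomogeneous quadratic systems, because the leading part of a symmetry is a symmetry of the quadratic part. If such a system has infinitely many linearly independent polynomial symmetries and its quadratic part is non-triangular, then that part is equivalent to one of the 18 systems of Theorem 2.

The following problems are not addressed here.

1. Describe the full symmetry algebra of each of the 18 systems. It may be larger than the hierarchy constructed above.
2. Extend the hierarchies to all the inhomogeneous systems listed in [1].
3. Find an analogue of Proposition 1 for cubic systems and for systems with more than two unknowns.
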